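\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}

\title{Words with the Same Trace:\\ Polynomial Bounds for Stable Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two words in a free group are trace-equivalent if they have the same trace in
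every representation into $\SL_2(\C)$. Horowitz showed in 1972 that an
equivalence class may contain arbitrarily many conjugacy classes. We study how
fast this number can grow with the length of the word.

For positive words whose letter counts are coprime we show that the growth is
polynomial. Up to conjugation and inversion, every such word of length $n$, in
any number of letters, is equivalent to at most $n^{1.233}$ words, and
infinitely many are equivalent to at least $n^{0.786}$. If the letter counts have
greatest common divisor $g$, we obtain the bound $n^{O(g/\log 2g)}$, which is
subexponential whenever $g=o(n)$. The same bounds hold for two-letter words in
which one letter never appears inverted. The problem for arbitrary words is not
settled here.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Stable multiplicities}

Let $\F_k$ be the free group on $x_1,\dots,x_k$, where $k\ge2$. Two words
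$u,w\in\F_k$ are \emph{trace-equivalent}, written $u\equiv w$, if
$\tr\rho(u)=\tr\rho(w)$ for every homomorphism $\rho:\F_k\to\SL_2(\C)$. A word is
equivalent to its conjugates and to its inverse. We let $m(w)$, the \emph{stable
multiplicity} of $w$, be the number of words equivalent to $w$, counted up to
conjugation and inversion.

The name comes from geometry \cite{GR98}. If $\F_k$ is the fundamental group of a
compact hyperbolic surface with geodesic boundary, the length of a closed
geodesic is a function of its trace. For almost every hyperbolic structure,
$m(w)$ is the number of unoriented closed geodesics that have the same length as
$w$.

Horowitz \cite{Hor72} proved that $m(w)$ is finite but unbounded, and Randol
\cite{Ran80} deduced that every closed hyperbolic surface has unbounded length
multiplicities. Trace equivalence and related notions were later studied in
\cite{GR98,And03,KLSS07,LLM17}, and quantitative questions on trace polynomials
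are taken up in \cite{Kap26}. Upper bounds on $m(w)$ are much less understood
than constructions. Horowitz showed that equivalent words have the same syllable
exponents up to order and sign, but this leaves exponentially many candidates in
general. To our knowledge, it is open whether $m(w)$ is bounded by a polynomial
in the length $|w|$, or even by $e^{o(|w|)}$.

We answer this question for a large family of words. Write $\F_2=\F(a,b)$.

\begin{defn}
A word $w\in\F_2$ is \emph{one-sided of type $(p,q)$} if it is conjugate to
\begin{equation}\label{eq:w}
a^{v_1}b\,a^{v_2}b\cdots a^{v_q}b,\qquad q\ge1,\quad v_i\in\Z,\quad
v_1+\dots+v_q=p .
\end{equation}
\end{defn}

On a one-holed torus, these are the curves that meet the simple curve $a$ and
always cross it in the same direction. Let $\theta=1.3247\ldots$ be the real root
of $t^3-t-1$, and put
\[
\gamma=\frac{\log2}{2\log\theta}=1.2324\ldots
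\]

\begin{thm}\label{thm:coprime}
If $w$ is one-sided of type $(p,q)$ and $\gcd(p,q)=1$, then $m(w)\le q^{\gamma}$.
\end{thm}

The bound holds for every such word, and does not depend on the sizes of the
exponents $v_i$. It is optimal up to the value of the exponent. A word is called
\emph{positive} if it is nontrivial and involves no inverses.

\begin{thm}\label{thm:lower}
Let $\beta=\log2/\log(1+\sqrt2)=0.7864\ldots$ There are a constant $c>0$ and
arbitrarily long positive words $w\in\F_2$, with coprime letter counts, such that
$m(w)\ge c\,|w|^{\beta}$.
\end{thm}

\subsection*{Arbitrary letter counts and arbitrary rank}

When $p$ and $q$ have a common factor, ideals of cyclotomic fields enter the
count. We obtain the following.

\begin{thm}\label{thm:general}
There is an absolute constant $C$ such that every one-sided word $w$ of type
$(p,q)$ satisfies
\[
m(w)\le q^{\,Cg/\log(2g)},\qquad\text{where } g=\gcd(p,q).
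\]
\end{thm}

Both upper bounds pass to positive words in any number of letters, with no
dependence on that number.

\begin{cor}\label{cor:positive}
Let $w\in\F_k$ be a positive word of length $n$, and let $g$ be the greatest
common divisor of the numbers of occurrences of $x_1,\dots,x_k$ in $w$. Then
$m(w)\le n^{\gamma}$ if $g=1$, and $m(w)\le n^{Cg/\log(2g)}$ in general. In
particular, $m(w)$ is polynomially bounded if $g$ is bounded, and $m(w)=e^{o(n)}$
if $g=o(n)$.
\end{cor}

Table \ref{tab} collects these statements. We do not obtain a subexponential
bound when $g$ is comparable to $n$, nor for words in which the letters appear
with both signs. Section \ref{sec:limits} explains where the argument stops.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Words of length $n$ & Largest $m(w)$ is at least & Every $m(w)$ is at most\\
\hline\hline
positive, $g=1$ & $c\,n^{\beta}$ infinitely often & $n^{\gamma}$\\
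\hline
positive, $g$ bounded & as above & $n^{O(1)}$\\
\hline
positive, $g=o(n)$ & as above & $e^{o(n)}$\\
\hline
arbitrary & unbounded \cite{Hor72} & open\\
\hline
\end{tabular}
\caption{Bounds on the stable multiplicity.}\label{tab}
\end{table}

Our proofs reduce the problem to counting \emph{homometric} sets, that is, sets
with the same multiset of differences. Such sets were described through
factorization in group rings by Rosenblatt and Seymour \cite{RS82}. The count for
subsets of $\Z$ by means of the Mahler measure, including the exponent $\gamma$,
is due to Lemke, Skiena and Smith \cite{LSS03}. A related use of factorization,
to reconstruct a string from the compositions of its substrings, appears in
\cite{ADMOP15}. What we add is the reduction from traces, the count in
$\Z\times\Z/g\Z$, and the examples of Theorem \ref{thm:lower}, which are a variant
of Horowitz's iterated substitutions.

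\section{Overview of the Proof}

\subsection*{Step I: Equivalent words have the same shape}

The trace determines the number of occurrences of each letter, and the
abelianization up to sign. So a word equivalent to a one-sided word is, up to
inversion, one-sided of the same type.

\subsection*{Step II: From a word to a set}

Draw the word \eqref{eq:w}, repeated periodically, as a path in $\Z^2$. Modulo
its period, the endpoints of its $b$-steps form a $q$-element subset of
\[
\Lambda=\Z^2/\Z(p,q)\cong\Z\times\Z/g\Z .
\]
The translation class of this set determines the conjugacy class of the word.

\subsection*{Step III: The trace determines the differences}

We expand the trace to second order around the diagonal representations. The
coefficient is the multiset of differences of the set from Step II. That the
Alexander polynomial governs deformations of diagonal representations goes back
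to Burde \cite{Bur67} and de Rham \cite{dR67}. Here a direct computation
suffices.

\subsection*{Step IV: Counting factorizations}

Let $f\in\Z[\Lambda]$ be the sum of the elements of the set, and let $\bar f$ be
the sum of their inverses. It remains to count the solutions $f'$ of
$f'\bar{f'}=f\bar f$. For $g=1$, every solution arises by reversing some
irreducible factors of $f$, and only $O(\log q)$ factors are changed by reversal.
For general $g$ we work with one character of $\Z/g\Z$ at a time. There are again
$O(\log q)$ relevant polynomial factors, but we must also count the possible
ideals generated by the coefficients.

\medskip
Section \ref{sec:heights} contains the facts we need on heights. Steps I--III are
carried out in Section \ref{sec:sets}, and Step IV in Sections \ref{sec:coprime}
and \ref{sec:general}. Theorem \ref{thm:lower} is proved in Section
\ref{sec:lower}.

\section{Preliminaries: Heights of Polynomials}\label{sec:heights}

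\subsection{The Mahler measure}

For a nonzero $h\in\C[t^{\pm1}]$, let
$M(h)=\exp\int_0^1\log|h(e^{2\pi is})|\,ds$. This quantity is multiplicative. It
is at least the absolute value of the lowest and of the highest coefficient of
$h$, and at most the $\ell^2$-norm of the coefficients. For these facts and the
background on heights, see \cite[Chapter 1]{BG06}.

Let $K$ be a cyclotomic field, possibly $\Q$. We extend complex conjugation to an
involution $h\mapsto\bar h$ of $K[t^{\pm1}]$ by $\bar t=t^{-1}$. Call $h$
\emph{reciprocal} if $\bar h=c\,t^jh$ for some $c\in K^\times$ and $j\in\Z$.

\begin{thm}[Smyth \cite{Smy71}]\label{thm:smyth}
An irreducible, non-reciprocal $h\in\Z[t^{\pm1}]$ satisfies $M(h)\ge\theta$.
\end{thm}

\subsection{A version for cyclotomic fields}

For a place $v$ of $K$, let $|\cdot|_v$ extend the standard absolute value of $\Q$
below it, and set $n_v=[K_v:\Q_v]/[K:\Q]$. Thus $\sum_{v\mid\infty}n_v=1$, and
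$\sum_vn_v\log|c|_v=0$ for $c\in K^\times$. For a nonzero $h\in K[t^{\pm1}]$, let
$M_v(h)$ be the Mahler measure of its image in $\C[t^{\pm1}]$ if $v$ is infinite,
and the largest absolute value of a coefficient if $v$ is finite. Define
\[
H(h)=\sum_v n_v\log M_v(h).
\]
Then $H(h_1h_2)=H(h_1)+H(h_2)$ and $H(\bar h)=H(h)$. By the product formula, $H$
is non-negative and vanishes on the units $c\,t^j$.

A bound of the following kind is due to Schinzel \cite{Sch73}. We need no
particular constant, and include a short proof along the lines of Smyth's.

\begin{lem}\label{lem:height}
If $h\in K[t^{\pm1}]$ is nonzero and non-reciprocal, then $H(h)>1/6$.
\end{lem}

\begin{proof}
Multiply $h$ and $\bar h$ by units to obtain polynomials $h_1,h_2\in K[t]$ with
constant term $1$. They are distinct, so
\[
h_1-h_2=c\,t^{s}+(\text{higher terms}),\qquad c\ne0,\quad s\ge1 .
\]
Put $u_v=\log M_v(h_1)+\log M_v(h_2)$. Both summands are non-negative, and
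$\sum_vn_vu_v=2H(h)$. At a finite place, $|c|_v\le e^{u_v}$.

Fix an infinite place $v$ and regard $h_1,h_2$ as complex polynomials. Complex
conjugation commutes with every embedding of $K$, so the roots of $h_2$ are the
reflections of the roots of $h_1$ in the unit circle. Let $B_j$ be the finite
Blaschke product formed from the roots of $h_j$ in the open unit disc. Dividing
$h_j$ by $B_j$ replaces these roots by their reflections. Hence $h_1/B_1$ and
$h_2/B_2$ are polynomials with the same roots, and there is a polynomial $G$ with
$G(0)=1$ such that $h_j=G\cdot B_j/B_j(0)$ for $j=1,2$. It follows that
\[
\frac{B_1}{B_1(0)}-\frac{B_2}{B_2(0)}=c\,t^s+(\text{higher terms}).
\]
By Jensen's formula, $|B_j(0)|=1/M_v(h_j)$. If $\sum_i b_it^i$ maps the unit disc
into its closure, then $|b_s|\le1-|b_0|^2$: average over the rotations of order
$s$ and apply the Schwarz--Pick lemma. Therefore
\[
|c|_v\le\sum_{j=1}^2\Bigl(M_v(h_j)-\frac1{M_v(h_j)}\Bigr)\le2\sinh u_v
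\le2u_ve^{u_v}.
\]
The product formula and the concavity of the logarithm now give
\[
0=\sum_vn_v\log|c|_v\le\sum_{v\mid\infty}n_v\log(2u_v)+2H(h)
\le\log\bigl(4H(h)\bigr)+2H(h).
\]
The right-hand side is negative when $H(h)\le1/6$.
\end{proof}

We shall use the following observation for polynomials and for ideals.

\begin{claim}\label{claim:flip}
Let an involution act on a commutative monoid with unique factorization, and let
$f$ be an element. Up to units, the number of solutions $f'$ of
$f'\bar{f'}=f\bar f$ is at most $\prod(e_\pi+1)$. The product runs over the
unordered pairs $\{\pi,\bar\pi\}$ of non-associate primes, and $e_\pi$ is the sum
of the multiplicities of $\pi$ and $\bar\pi$ in $f$. In particular, this number
is at most $2^{\sum e_\pi}$.
\end{claim}

\begin{proof}
A prime associate to its conjugate has the same multiplicity in $f'$ as in $f$.
For any other prime $\pi$, the multiplicities of $\pi$ and $\bar\pi$ in $f'$ add
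up to $e_\pi$.
\end{proof}

\section{From Traces to Difference Sets}\label{sec:sets}

\subsection{The shape of an equivalent word}

Denote by $\ab:\F_k\to\Z^k$ the abelianization. The following lemma is standard;
compare \cite{Hor72}.

\begin{lem}\label{lem:shape}
Let $u,w\in\F_k$ be cyclically reduced, with $u\equiv w$. Then $\ab(u)=\pm\ab(w)$,
and for each $j$ the two words contain the same number of letters $x_j^{\pm1}$.
\end{lem}

\begin{proof}
The first assertion follows from the diagonal representations.

For the second, fix $j$ and choose a faithful representation in $\SL_2(\C)$ of the
subgroup generated by the other letters. Its nontrivial elements have non-scalar
images. A non-scalar matrix has a conjugate in which any prescribed entry is
nonzero. So after conjugating the representation by an element outside a
countable union of proper subvarieties, all these images have four nonzero
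entries. Send $x_j$ to $\mathrm{diag}(t,t^{-1})$.

We claim that the highest power of $t$ in the trace of a cyclically reduced word
counts its letters $x_j^{\pm1}$. This is clear for a power of $x_j$ and for a word
without $x_j$. Any other word is a rotation of
$x_j^{r_1}u_1\cdots x_j^{r_s}u_s$, where $r_i\ne0$ and the $u_i$ are nontrivial
words in the other letters. Its trace has degree at most $\sum|r_i|$. The
coefficient in that degree is a product of one entry from the image of each
$u_i$, and so is nonzero.
\end{proof}

Let $w$ be one-sided of type $(p,q)$ and let $u\equiv w$. After inverting $u$ if
necessary, $\ab(u)=(p,q)$. The cyclic reduction of $u$ then has $q$ letters
$b^{\pm1}$, with exponent sum $q$, so $u$ is one-sided of type $(p,q)$. Thus
\emph{$m(w)$ is the number of conjugacy classes of one-sided words of type
$(p,q)$ equivalent to $w$.} These classes correspond to sequences
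$(v_1,\dots,v_q)$ up to cyclic rotation.

\subsection{The set associated with a word}

Let $\Lambda=\Z^2/\Z(p,q)$. Extend the sequence in \eqref{eq:w} periodically, and
let $P_i\in\Lambda$ be the class of $(v_1+\dots+v_i,\,i)$. It depends only on $i$
modulo $q$. The second coordinate defines a homomorphism $\Lambda\to\Z/q\Z$
sending $P_i$ to $i$, so $P_1,\dots,P_q$ are distinct. Put
\[
f_w=\sum_{i=1}^q[P_i]\in\Z[\Lambda],
\]
and let a bar denote the involution of $\Z[\Lambda]$ induced by negation.

\begin{claim}\label{claim:inj}
Let $u,w$ be words of the form \eqref{eq:w} with the same type. If $f_u$ is a
translate of $f_w$, then $u$ and $w$ are conjugate.
\end{claim}

\begin{proof}
The homomorphism $\Lambda\to\Z/q\Z$ puts a cyclic order on the support of $f_w$,
and translations respect it. The difference of consecutive points is
$P_i-P_{i-1}=(v_i,1)$. Since $q\ne0$, the class of $(v_i,1)$ in $\Lambda$
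determines $v_i$.
\end{proof}

\begin{prop}\label{prop:auto}
Let $u,w$ be words of the form \eqref{eq:w} with the same type. If $u\equiv w$,
then $f_u\bar f_u=f_w\bar f_w$.
\end{prop}

\begin{proof}
Every matrix in $\mathrm{GL}_2(\C)$ is a scalar multiple of one in $\SL_2(\C)$.
Since $\ab(u)=\ab(w)$, the two words therefore have the same trace on all pairs of
invertible matrices. Take
\[
A=\begin{pmatrix}x&0\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}y&\varepsilon\\ \varepsilon&1\end{pmatrix}.
\]
Then $\tr u(A,B)=\tr w(A,B)$ in $\Z[x^{\pm1},y,\varepsilon]$. We have
\[
\tr w(A,B)=\sum_{s:\,\Z/q\Z\to\{1,2\}}\ \prod_{i=1}^q
(A^{v_i})_{s_i,s_i}\,B_{s_i,s_{i+1}} .
\]
The terms of degree two in $\varepsilon$ are those in which $s^{-1}(1)$ is a
cyclic interval $\{i+1,\dots,i+r\}$ with $1\le r\le q-1$. So $y$ times the
coefficient of $\varepsilon^2$ equals
\[
\sum_{i=1}^q\sum_{r=1}^{q-1}x^{v_{i+1}+\dots+v_{i+r}}\,y^r .
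\]
The image of this polynomial under $\Z[x^{\pm1},y^{\pm1}]=\Z[\Z^2]\to\Z[\Lambda]$
is
\[
\sum_{i=1}^q\sum_{r=1}^{q-1}[P_{i+r}-P_i]=f_w\bar f_w-q .
\]
The same computation applies to $u$.
\end{proof}

\section{Completing the Proof for Coprime Types}\label{sec:coprime}

\begin{proof}[Proof of Theorem \ref{thm:coprime}]
Here $\Lambda\cong\Z$, so $f=f_w$ is a Laurent polynomial with $q$ nonzero
coefficients, all equal to $1$. Hence $M(f)\le\sqrt q$. We now follow
\cite{LSS03}.

Let $r$ be the number of non-reciprocal irreducible factors of $f$ in
$\Z[t^{\pm1}]$, counted with multiplicity. Every factor has Mahler measure at
least $1$, so Theorem \ref{thm:smyth} gives $\theta^r\le\sqrt q$. By Claim
\ref{claim:flip}, the equation $f'\bar{f'}=f\bar f$ has at most
$2^r\le q^{\gamma}$ solutions up to the units $\pm t^j$. Two solutions with
non-negative coefficients that differ by a unit are translates of each other.
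Proposition \ref{prop:auto} and Claim \ref{claim:inj} now give
$m(w)\le q^\gamma$.
\end{proof}

\section{Completing the Proof for Arbitrary Types}\label{sec:general}

\subsection{Counting in one cyclotomic field}

Let $\zeta_d$ be a primitive $d$-th root of unity, $K=\Q(\zeta_d)$ and
$\mathcal O=\Z[\zeta_d]$. The \emph{content} $\fc(F)$ of
$F\in\mathcal O[t^{\pm1}]$ is the ideal generated by its coefficients. By Gauss's
lemma it is multiplicative. We write $\varphi$ for Euler's function, and set
\[
\kappa(d)=2\sqrt d+\frac{2\varphi(d)}{\log d}\quad(d\ge3),\qquad
\kappa(1)=\kappa(2)=0 .
\]

\begin{lem}\label{lem:ideals}
Let $q\ge\max(2,d)$, and let $\fc\subseteq\mathcal O$ be a nonzero ideal of norm
at most $q^{\varphi(d)}$. At most $q^{\kappa(d)}$ ideals $\fc'\subseteq\mathcal O$
satisfy $\fc'\bar{\fc'}=\fc\bar\fc$.
\end{lem}

\begin{proof}
For $d\le2$ we have $K=\Q$, and $\fc'=\fc$. Assume $d\ge3$, and apply Claim
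\ref{claim:flip} to the monoid of nonzero ideals.

For a rational prime $\ell$, let $d_\ell$ be the largest divisor of $d$ prime to
$\ell$. There are at most $\varphi(d_\ell)$ primes $\fp$ above $\ell$, and each
has norm $N\fp\equiv1\pmod{d_\ell}$ \cite[Chapter 2]{Was97}. In particular,
$N\fp>d_\ell$. Call $\ell$ \emph{exceptional} if $d_\ell<\sqrt d$. Then a power of
$\ell$ larger than $\sqrt d$ divides $d$, so at most one $\ell$ is exceptional.

The primes above non-exceptional $\ell$ have norm greater than $\sqrt d$. Their
total multiplicity in $\fc$ is at most $2\varphi(d)\log q/\log d$, so they
contribute a factor of at most $q^{2\varphi(d)/\log d}$.

There are at most $\sqrt d$ primes $\fp$ above an exceptional $\ell$. Each has
\[
e_\fp+1\le\varphi(d)\log_2q+1\le q\log_2q+1\le q^2 ,
\]
so together they contribute at most $q^{2\sqrt d}$.
\end{proof}

\begin{prop}\label{prop:count}
Let $q\ge\max(2,d)$. Let $F\in\mathcal O[t^{\pm1}]$ be nonzero, and assume that in
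every complex embedding the coefficients of $F$ have $\ell^1$-norm at most $q$.
Up to multiplication by powers of $t$, at most $q^{7+\kappa(d)}$ elements
$F'\in\mathcal O[t^{\pm1}]$ satisfy $F'\bar{F'}=F\bar F$.
\end{prop}

\begin{proof}
We have $M_v(F)\le1$ at the finite places and $M_v(F)\le q$ at the infinite ones,
so $H(F)\le\log q$. By Lemma \ref{lem:height}, $F$ has at most $6\log q$
non-reciprocal irreducible factors in $K[t^{\pm1}]$, counted with multiplicity.
By Claim \ref{claim:flip}, there are at most $2^{6\log q}\le q^5$ choices for $F'$
up to the units of $K[t^{\pm1}]$.

The ideal $\fc(F)$ contains a nonzero coefficient of $F$, so its norm is at most
$q^{\varphi(d)}$. Since $\fc(F')\overline{\fc(F')}=\fc(F)\overline{\fc(F)}$, Lemma
\ref{lem:ideals} leaves at most $q^{\kappa(d)}$ choices for $\fc(F')$.

Suppose that two solutions agree in both respects, so that $F''=c\,t^jF'$ and
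$\fc(F'')=\fc(F')$. Then $c$ is a unit of $\mathcal O$, and $c\bar c=1$. All
conjugates of $c$ therefore have absolute value $1$, and by Kronecker's theorem
$c$ is a root of unity. There are at most $2d\le q^2$ roots of unity in $K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

By Theorem \ref{thm:coprime} we may assume $g\ge2$, and then $q\ge g\ge2$. Fix an
isomorphism $\Lambda\cong\Z\times\Z/g\Z$, so that
\[
\Z[\Lambda]=\Z[t^{\pm1},z]/(z^g-1).
\]
For $f\in\Z[\Lambda]$ and $d\mid g$, put $f^{(d)}=f(t,\zeta_d)$. The map
$f\mapsto f^{(d)}$ is a ring homomorphism that respects the involutions. By the
Chinese remainder theorem, the family $(f^{(d)})_{d\mid g}$ determines $f$.

Choose a word $u$ of the form \eqref{eq:w} in each of the $m(w)$ classes.
Translate $f_u$ so that its lowest power of $t$ is $t^0$, and call the result
$f'$. By Claim \ref{claim:inj}, the elements $f'$ are distinct. By Proposition
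\ref{prop:auto}, they satisfy
\[
f'^{(d)}\,\overline{f'^{(d)}}=f_w^{(d)}\,\overline{f_w^{(d)}}\qquad(d\mid g).
\]
If $f_w^{(d)}=0$, then $f'^{(d)}=0$. Otherwise Proposition \ref{prop:count}
applies to $F=f_w^{(d)}$, because $f_w$ is a sum of $q$ group elements. So
$f'^{(d)}$ has at most $q^{7+\kappa(d)}$ values up to powers of $t$.

It remains to fix these powers. The coefficients of $f'$ are non-negative, so the
same exponents of $t$ occur in $f'^{(1)}$ as in $f'$. The lowest of them is $0$,
which fixes the power for $d=1$. Once $f'^{(1)}$ is known, the lowest exponent of
each other nonzero $f'^{(d)}$ is one of at most $q$ known values. Altogether,
\[
\frac{\log m(w)}{\log q}\le\sum_{d\mid g}\bigl(8+\kappa(d)\bigr).
\]
Let $\tau(g)$ be the number of divisors of $g$. For $3\le d\le\sqrt g$ we have
$\varphi(d)/\log d\le\sqrt g$, and for $d>\sqrt g$ we have
$\log d>\frac12\log g$. Since $\sum_{d\mid g}\varphi(d)=g$, the sum is at most
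\[
12\,\tau(g)\sqrt g+\frac{4g}{\log g}.
\]
As $\tau(g)=O(g^{1/4})$, this is $O(g/\log2g)$. \qed

\subsection{Proof of Corollary \ref{cor:positive}}

Let $x_j$ occur $n_j$ times in $w$. By Lemma \ref{lem:shape}, every word
equivalent to $w$ is, up to conjugation and inversion, a positive word with the
same letter counts.

Choose integers $r_1,\dots,r_k$ with $\sum r_jn_j=g$, and add multiples of $n$ to
make them distinct. Then $p=\sum r_jn_j$ satisfies $\gcd(p,n)=g$. Define
$\psi:\F_k\to\F_2$ by $\psi(x_j)=a^{r_j}b$. Like any homomorphism, $\psi$
preserves trace equivalence. It sends positive words with letter counts $(n_j)$
to one-sided words of type $(p,n)$. Since the $r_j$ are distinct, it sends
non-conjugate positive words to non-conjugate words. Hence $m(w)\le m(\psi(w))$,
and Theorems \ref{thm:coprime} and \ref{thm:general} apply.

For the last assertion, note that $g\log n/\log(2g)$ is $O(g)$ when $g\ge\sqrt n$,
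and $O(\sqrt n\log n)$ otherwise. \qed

\subsection{Where the argument stops}\label{sec:limits}

The proof uses only the second-order term of the trace at the diagonal
representations, and this has two costs.

First, when $g$ is comparable to $q$, the bound of Lemma \ref{lem:ideals} is
exponential in $q$. In the extreme case $g=q$ we are counting homometric sets in
a group with a cyclic factor of order $q$. This contains the cyclic form of the
reconstruction problem in \cite{LSS03}, for which our count is too weak.

Second, if $b$ appears with both signs, the analogue of $f_w$ is an abelianized
Fox derivative, in which terms may cancel. It vanishes on the second derived
subgroup of $\F_2$, so Claim \ref{claim:inj} has no counterpart.

\section{Words of Large Multiplicity}\label{sec:lower}

Consider the two endomorphisms of $\F_2$ given by
\[
\sigma:\ a\mapsto ab,\ \ b\mapsto baa,\qquad\qquad
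\tilde\sigma:\ a\mapsto ba,\ \ b\mapsto aab .
\]

\begin{claim}\label{claim:equiv}
If $u\equiv u'$, then $\sigma(u)\equiv\sigma(u')\equiv\tilde\sigma(u')$.
\end{claim}

\begin{proof}
The first equivalence holds for every endomorphism. By Fricke's theorem (see
\cite{Hor72}), the trace of a word in two matrices $A,B\in\SL_2(\C)$ is a
polynomial in $\tr A$, $\tr B$ and $\tr AB$. So it suffices to prove
$\sigma(u')\equiv\tilde\sigma(u')$ for $u'=a,\,b,\,ab$. In these cases both images
are conjugate to $ab$, $a^2b$ and $a^3b^2$, respectively.
\end{proof}

Let $\mathcal G$ be the set of positive cyclic words that contain the letter $b$
and the subword $aa$. Each of them contains $aab$, $ab$ and $ba$ as cyclic
subwords. Both $\sigma$ and $\tilde\sigma$ map $\mathcal G$ into itself.

\begin{claim}\label{claim:distinct}
The maps $\sigma$ and $\tilde\sigma$ are injective on $\mathcal G$ and have
disjoint images.
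\end{claim}

\begin{proof}
Let $u\in\mathcal G$. Since $u$ contains $ab$, the cyclic word $\sigma(u)$
contains $bb$. Neither of the blocks $ab$, $baa$ contains $bb$, so in any
decomposition of $\sigma(u)$ into these blocks there is a boundary between the two
$b$'s. The blocks begin with different letters, so the decomposition is
determined from that point on, and it recovers $u$. The same argument applies to
$\tilde\sigma$, using the subword $ba$ of $u$.

Finally, $\sigma(u)$ contains $\sigma(aab)=ababbaa$, and hence $babb$. In an image
of $\tilde\sigma$, the subword $bb$ occurs only inside $aab\cdot ba$, where it is
preceded by $aa$. So $babb$ does not occur there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Consider the $2^j$ words
\[
\sigma_1\circ\cdots\circ\sigma_j(aab),\qquad\sigma_i\in\{\sigma,\tilde\sigma\}.
\]
They are trace-equivalent by Claim \ref{claim:equiv} and pairwise non-conjugate by
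Claim \ref{claim:distinct}. Being positive, none is conjugate to the inverse of
another. So each has stable multiplicity at least $2^j$.

Both substitutions act on letter counts by $(p,q)\mapsto(p+2q,\,p+q)$. This map
has determinant $-1$, and we start from $(2,1)$, so the counts remain coprime. Its
largest eigenvalue is $1+\sqrt2$, so the words have length
$O\bigl((1+\sqrt2)^j\bigr)$. The theorem follows.
\end{proof}

\section{Open Questions}

\begin{itemize}
\item What is the true exponent for positive words with coprime letter counts?
Theorems \ref{thm:coprime} and \ref{thm:lower} place it between $0.786$ and
$1.233$.
\item Is $m(w)$ subexponential for positive words with equally many $a$'s and
$b$'s? This is the simplest case left open by Corollary \ref{cor:positive}. The
higher-order terms in the proof of Proposition \ref{prop:auto} are available, and
we have not used them.
\item Is $m(w)$ polynomially bounded for all words?
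\end{itemize}

\end{document}
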